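# The Levi problem in Clifford and quaternionic analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Levi problem for the Dirac operator in $k$ vector variables of $\mathbb R^m$. The answer is negative for all $m\ge3$ and $k\ge2$: being a domain of monogenicity is not a local property of the boundary. For several quaternionic variables we determine what replaces the Oka–Cartan theory. At each boundary point there is a two-sphere of Levi forms, one for each complex structure. Local non-extendability is governed by positivity of *one* of these forms. The Cauchy–Fueter complex on a smoothly bounded domain is exact if and only if *all* of them are nonnegative.

## 1. Introduction

Write $x=(x_1,\dots,x_k)\in(\mathbb R^m)^k$, with $x_l=\sum_\alpha x_{l\alpha}e_\alpha$. Let $\mathbb S$ be a nonzero finite-dimensional complex Clifford module for $\mathbb R^m$, or a half-spinor space if $m$ is even, and let $\gamma$ denote Clifford multiplication. A smooth $\mathbb S$-valued function is *monogenic* if
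$$D_lf:=\sum_{\alpha=1}^m\gamma(e_\alpha)\frac{\partial f}{\partial x_{l\alpha}}=0,\qquad l=1,\dots,k .$$
Let $\mathcal M$ be the sheaf of these functions. The case $m=2$ is the theory of several complex variables. The case $m=4$, with half-spinor values, is Fueter's theory of regular functions of $k$ quaternionic variables.

An open set $\Omega$ is a *domain of monogenicity* if there is no pair of open sets $\emptyset\ne U_1\subset U_2\cap\Omega$, with $U_2$ connected and $U_2\not\subset\Omega$, such that every $f\in\mathcal M(\Omega)$ agrees on $U_1$ with an element of $\mathcal M(U_2)$. This property passes to finite intersections. We say that *all monogenic functions extend across* $p\in\partial\Omega$ if they all extend to $\Omega\cup B$ for one ball $B$ centred at $p$.

**Levi problem.** Suppose that every point of $\partial\Omega$ has a neighbourhood $U$ such that $\Omega\cap U$ is a domain of monogenicity. Is $\Omega$ a domain of monogenicity?

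Our starting point is the Hermitian refinement of Clifford analysis. Once a complex structure $J$ is chosen, a $J$-holomorphic function times a vacuum spinor solves the Dirac equations. Eelbode and Muarem [EM] establish this in the symplectic setting and observe that there are many further solutions. One wants to know how far the holomorphic solutions control the whole function theory. In the system of [EM], $J$ is part of the data, and at each fixed spinor degree the domains of existence are the classical ones (Section 6). For the Dirac system all complex structures contribute at once, and the answer changes.

### Previous results

For $m=2$ the Levi problem has a positive answer, by Oka, Bremermann and Norguet. Moreover, domains of holomorphy are exactly the domains whose higher cohomology vanishes; see [Hö]. For $k=1$, the Cauchy kernel shows that every open set is a domain of monogenicity.

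For $m\ge3$ and $k\ge2$ the following was known.

- Compact singularities are removable: see Pertici [Pe], Adams–Loustaunau–Palamodov–Struppa [ALPS], and Shi–Wang–Wu [SWW] with its references. Further quaternionic extension theorems are in [BFP, MPT].
- Analogues of the Dolbeault complex exist in the quaternionic case [Ba, CSSS] and in the stable range [Sa1]. They are exact on convex sets by the Ehrenpreis–Malgrange–Palamodov theorem.
- On nonconvex domains, Wang [Wa] proved vanishing theorems for the higher-spin Cauchy–Fueter complexes in $\mathbb R^4$, and pointed out the difficulty of treating more than one quaternionic variable. Li and Zhang [LZ1] characterized solvability for one of these complexes in $\mathbb R^4$; see also [LZ2].

Salač [Sa1, Introduction] states the characterization of domains of monogenicity as an open problem motivating the construction of these complexes.

### New results

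**Theorem A.** *Let $m\ge3$ and $k\ge2$.*

1. *There is a domain $\Omega\subset(\mathbb R^m)^k$, the subgraph of a smooth function, such that $\Omega\cap\{x_{21}>-1\}$ and $\Omega\cap\{x_{21}<1\}$ are domains of monogenicity, but all monogenic functions on $\Omega$ extend across $0\in\partial\Omega$. Intersecting with a cube gives a bounded contractible example.*
2. *If $m$ is even, there is also a counterexample that is a smooth, arbitrarily $C^1$-small perturbation of a ball. Each of its boundary points is strictly pseudoconvex for one of two fixed orthogonal complex structures on $\mathbb R^m$. There are also domains with these geometric properties for which $\dim H^1(\Omega,\mathcal M)=\infty$.*

Every boundary germ of these domains is a boundary germ of a domain of monogenicity. Hence **no local boundary condition characterizes domains of monogenicity**.

Now consider $\mathbb H^k$ with $k\ge2$, and write $\mathcal R$ for the sheaf of left regular functions. Let $\mathcal J\cong S^2$ be the set of complex structures given by right multiplication by unit imaginary quaternions. For $\Omega=\{\rho<0\}$ and $p\in\partial\Omega$, let $H_p$ be the largest right $\mathbb H$-subspace of $T_p\partial\Omega$. Define
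$$L_{p,J}(u)=\operatorname{Hess}\rho_p(u,u)+\operatorname{Hess}\rho_p(Ju,Ju),\qquad u\in H_p,\ J\in\mathcal J .$$
Up to a positive factor, this form is independent of the defining function.

**Theorem B.** *Let $\partial\Omega$ be $C^2$ near $p$.*

1. *If $L_{p,J}$ has a negative eigenvalue for every $J\in\mathcal J$, then all regular functions extend across $p$.*
2. *If $L_{p,J}$ is positive definite for some $J\in\mathcal J$, then $\Omega\cap U$ is a domain of monogenicity for some neighbourhood $U$ of $p$.*

In particular, quaternionic pseudoconvexity in the sense of pluripotential theory [Al] is not the right condition, even locally. The function $\rho=x_{11}+|x|^2-3x_{21}^2$ is strictly subharmonic on every right quaternionic line. Yet $L_{0,J}(\partial/\partial x_{21})<0$ for every $J$.

The groups $H^q(\Omega,\mathcal R)$ are the cohomology groups of the Cauchy–Fueter complex with smooth coefficients. The next theorem is the quaternionic form of Cartan's Theorem B and its converse.

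**Theorem C.** *For a bounded domain $\Omega\subset\mathbb H^k$ with $C^\infty$ boundary, the following are equivalent:*

- (a) *$H^q(\Omega,\mathcal R)=0$ for all $q\ge1$;*
- (b) *$L_{p,J}\ge0$ for all $p\in\partial\Omega$ and all $J\in\mathcal J$.*

*If they hold, then every regular function on the intersection of $\Omega$ with an affine right quaternionic line extends to a regular function on $\Omega$, and $\Omega$ is a domain of monogenicity.*

Theorem B makes no claim in the remaining semidefinite case. We prove Theorems B and C only in the quaternionic setting.

### Classical tools

We use two standard results.

**(F1)** [Hö] On a pseudoconvex open set $G\subset\mathbb C^n$, finite jets of a holomorphic function can be prescribed arbitrarily along any sequence of distinct points without accumulation point in $G$.

The sequence can be chosen to meet infinitely often every component of $G\cap B$, for every ball $B$ centred on $\partial G$. So there is a holomorphic function unbounded on all these components. We call such a function *totally unbounded*.

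**(F2)** [AG] Suppose that an $n$-dimensional complex manifold has a smooth exhaustion function whose Levi form has at least $n-1$ positive eigenvalues outside a compact set. Then $H^q$ of every coherent sheaf is finite-dimensional for $q\ge2$. If the compact set is empty, these groups vanish.

## 2. A nonlocal extension theorem

Theorems A and B(1) rest on an extension criterion for scalar second-order systems. The dot denotes the complex *bilinear* product on $\mathbb C^N$, where $N\ge3$.

Let $\mathcal P$ be a complex vector space of symmetric $N\times N$ matrices containing $I$. Call $f$ *$\mathcal P$-harmonic* if $P(\partial)f:=\sum P_{ab}\partial_a\partial_bf=0$ for all $P\in\mathcal P$. Fix a unit vector $e\in\mathbb R^N$ and put
$$\Sigma=\{\zeta=e+i\eta:\ \eta\in\mathbb R^N,\ \zeta\cdot P\zeta=0\text{ for all }P\in\mathcal P\},$$
$$W_\zeta=\{P\zeta:\ P\in\mathcal P,\ e\cdot P\zeta=0\}.$$
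For $\zeta\in\Sigma$ the vectors $e,\eta$ are orthonormal, so $\Sigma$ is compact. For $w\in W_\zeta$ and $t\in\mathbb C$, set
$$x_w(t)=t\bar w+\bar tw .$$
This is a real vector orthogonal to $e$.

**Theorem 2.1.** *Let $g\in C^2(\mathbb R^N)$ be real, with $g(0)=0$ and $dg(0)=0$. Suppose that for every $\zeta\in\Sigma$ there are $w\in W_\zeta$, a bounded domain $\Gamma\subset\mathbb C$ containing $0$, and $\psi\in C(\bar\Gamma)$ harmonic in $\Gamma$, such that*
$$\psi(0)<0,\qquad g(x_w(t))\le\psi(t)\quad(t\in\partial\Gamma).\tag{1}$$
*Then there is $R>0$ with the following property. For every sufficiently small $\varepsilon>0$ there is a ball $B$ centred at $0$ such that every $\mathcal P$-harmonic function on*
$$\Omega_\varepsilon=\{x:\ |x|<R,\ e\cdot x+\varepsilon g(x)<0\}$$
*extends harmonically to $\Omega_\varepsilon\cup B$.*

By analyticity, the extension preserves all constant-coefficient equations. The important feature of the hypothesis is that the discs for different $\zeta$ may be unrelated.

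The proof uses the classical continuation of harmonic functions by the complexified Newton kernel, but lets the operator vary along $\partial\Gamma$.

**Proof.** *Step 0: normalization.* Adding a small constant to $\psi$, make the second inequality in (1) strict. If $w=P\zeta$ and $\zeta'\in\Sigma$ is close to $\zeta$, then $P'=P-(e\cdot P\zeta')I$ gives a vector $P'\zeta'\in W_{\zeta'}$ close to $w$. By compactness we may therefore assume that:

- only finitely many pairs $(\Gamma,\psi)$ occur;
- the matrices $P$ are bounded;
- $g(x_w(t))\le\psi(t)-\mu$ on $\partial\Gamma$, for a fixed $\mu>0$.

A dilation by a factor $\Lambda$ replaces $g,\psi,\Gamma,\varepsilon$ by $g(\Lambda\,\cdot),\psi(\Lambda\,\cdot),\Gamma/\Lambda,\varepsilon/\Lambda$. So we may also assume $\|tP\|\le1/4000$ on $\bar\Gamma$. In particular $|t\bar w|\le1/8$ and $|x_w(t)|\le1$ there. We take $R=6$.

Let $L$ be a Lipschitz constant for $g$ on $\{|y|\le6\}$, large enough that also $|g(y)|\le L|y|^2$ there. Put $c=-e$ and $K=\partial\Omega_\varepsilon$. On $\bar B(c,1)$ we have $e\cdot y\le-|y|^2/2$. Hence, for small $\varepsilon$,
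$$\bar B(c,1)\setminus\{0\}\subset\Omega_\varepsilon .\tag{2}$$
Let $f$ be $\mathcal P$-harmonic on $\Omega_\varepsilon$. We show that its expansion in homogeneous polynomials at $c$ converges in a ball of radius greater than $1$.

*Step 1: Cauchy estimates.* For $P\in\mathcal P$ with $\|P\|\le1/2000$, put $q_P(z)=z\cdot(I+P)^{-1}z$. Then
$$|q_P(z)-z\cdot z|\le|z|^2/1000.\tag{3}$$
The operator $(I+P)(\partial)$ has the fundamental solution $c_Pq_P^{1-N/2}$, where $c_P$ is a fixed constant times $\det(I+P)^{-1/2}$. For small real symmetric $P$ this follows by a linear change of variables, and for complex $P$ by analytic continuation.

Call $(P,z,v,r)$ *admissible* if $P$ is as above, $z,v\in\mathbb C^N$, $|z-c|\le1/8$, $r>0$, and
$$q_P(y-z-sv)\ne0\qquad\text{for all }y\in K,\ s\in\mathbb C,\ |s|\le r .$$
We claim that $f$ continues holomorphically to $\{|z-c|<1/4\}$, and that $a_j(z,v)=(v\cdot\partial)^jf(z)/j!$ satisfies the following estimate. For any compact set of admissible quadruples there are $\delta>0$, independent of $f$, and $C=C(f)$ such that
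$$|a_j(z,v')|\le C(r+\delta)^{-j}\qquad(|v'-v|\le\delta,\ j\ge0).\tag{4}$$

Choose $\delta\le1/10$ such that $q_P(y-z-sv')$ stays bounded away from zero when $\operatorname{dist}(y,K)\le\delta$, $|s|\le r+\delta$ and $|v'-v|\le\delta$. Take $\chi\in C_c^\infty(\Omega_\varepsilon)$ equal to $1$ at the points of $\Omega_\varepsilon$ at distance at least $\delta/2$ from $K$. Then $\varphi_P=(I+P)(\partial)(\chi f)$ is supported within $\delta$ of $K$. For real $z$ near $c$,
$$f(z)=c_P\int q_P(y-z)^{1-N/2}\varphi_P(y)\,dy .$$
On the support of $\varphi_P$ we have $|y-c|\ge9/10$. By (3), $\operatorname{Re}q_P(y-z)>0$ there for all complex $z$ with $|z-c|<1/4$. This gives the holomorphic continuation.

Since a disc is simply connected, the same integral continues $s\mapsto f(z+sv')$ to $|s|\le r+\delta$, with a uniform bound. Cauchy's inequality gives (4).

*Step 2: the basic inequality.* Let $\zeta\in\Sigma$ and $v=\bar\zeta/2$. Let $P$ be as in Step 1, let $x,y\in\mathbb R^N$, and put
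$$z=c+x-\tfrac12P\zeta,\qquad h=y-x .$$
We claim that
$$q_P(y-z-sv)=0,\ |s|\le2\quad\Longrightarrow\quad|s|^2\ge1+2e\cdot h+\tfrac12|h|^2.\tag{5}$$

Put $\sigma=s-1$. Since $e-v=\zeta/2$, we have
$$y-z-sv=(h-\sigma v)+\tfrac12(I+P)\zeta .$$
Use $\zeta\cdot(I+P)\zeta=0$, $v\cdot v=0$ and $\zeta\cdot v=1$. The equation in (5) becomes
$$0=|h|^2+\zeta\cdot h-\sigma(1+\bar\zeta\cdot h)+E=|e+h|^2-s\,\bar\zeta\cdot(e+h)+E,\tag{6}$$
where $|E|\le(|h|+|\sigma|)^2/1000$ by (3). Note that $|\zeta\cdot p|\le|p|$ for real $p$.

We have $|\sigma|\le12|h|$. For $|h|\ge1/4$ this follows from $|\sigma|\le3$. For $|h|<1/4$, the first form of (6) gives
$$\tfrac34|\sigma|\le\tfrac54|h|+\tfrac14(|h|+|\sigma|),$$
so $|\sigma|\le3|h|$.

Consequently $|E|\le|h|^2/4$. The second form of (6) now gives $|s||e+h|\ge|e+h|^2-|h|^2/4$. Hence
$$|s|^2\ge2|s||e+h|-|e+h|^2\ge|e+h|^2-\tfrac12|h|^2,$$
which is (5).

*Step 3: characteristic directions.* Let $\zeta\in\Sigma$ and $v=\bar\zeta/2$, and take $w=P\zeta$, $\Gamma$ and $\psi$ from Step 0. For $t\in\partial\Gamma$, apply Step 2 with the matrix $P_t=2\bar tP$ and with $x=x_w(t)$. Then
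$$z=c+x_w(t)-\bar tw=c+t\bar w ,$$
which depends *holomorphically* on $t$.

Let $y\in K$. If $|y|=6$, then $|h|\ge5$, and the right side of (5) exceeds $3$. Otherwise
$$e\cdot h=e\cdot y=-\varepsilon g(y)\ge-\varepsilon g(x)-\varepsilon L|h| .$$
The right side of (5) is then at least
$$1-2\varepsilon g(x)-2\varepsilon^2L^2\ge1-2\varepsilon\psi(t)+2\varepsilon\mu-2\varepsilon^2L^2 .$$
For small $\varepsilon$, uniformly in $\zeta$ and $t$, both bounds exceed $\exp(-2\varepsilon\psi(t))$, and this number is less than $4$. Fix such an $\varepsilon$ for the rest of the proof.

The quadruples $(P_t,c+t\bar w,v,\exp(-\varepsilon\psi(t)))$, for $t\in\partial\Gamma$, are thus admissible. By (4), for $v'$ near $v$ the subharmonic function
$$t\mapsto\log|a_j(c+t\bar w,v')|-j\varepsilon\psi(t)$$
is at most $\log C$ on $\partial\Gamma$. The maximum principle gives
$$|a_j(c,v')|\le C\exp(j\varepsilon\psi(0)).\tag{7}$$
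This decays exponentially, because $\psi(0)<0$.

*Step 4: the remaining null directions.* This step is a version of Zerner's theorem [Ze]. Let
$$\mathcal N=\{(a+ib)/2:\ a,b\in\mathbb R^N\text{ orthonormal}\}.$$
For $v\in\mathcal N$ and real $p$, we have $q_0(p-sv)=|p|^2-2s\,v\cdot p$ and $|2v\cdot p|\le|p|$. By (2), every zero of $q_0(y-c-sv)$ with $y\in K$ satisfies $|s|\ge|y-c|\ge1$. A zero with $|s|=1$ requires $y=0$ and $|2v\cdot e|=1$.

If $|2v\cdot e|<1$, then $(0,c,v,1)$ is admissible.

Otherwise multiply $v$ by a unimodular constant, which does not change $|a_j|$, so that $v=\bar\zeta/2$ with $\zeta=e+i\eta$. The only zero in $K\times\{|s|\le1\}$ is then $(y,s)=(0,1)$. If $\zeta\in\Sigma$, Step 3 applies.

If $\zeta\notin\Sigma$, choose $P\in\mathcal P$ with $\zeta\cdot P\zeta=-4$, and put $\Phi(y,s,\tau)=q_{\tau P}(y-c-sv)$. At $(0,1,0)$ we have $\partial_s\Phi=-1$ and $\partial_\tau\Phi=1$. The nearby zeros therefore form a graph $s=s(y,\tau)$, with $\partial_\tau|s|>0$ for real $\tau$. Thus $|s(y,\tau)|>|s(y,0)|\ge1$ for $y\in K$ near $0$ and small $\tau>0$. By compactness, no other zeros appear in $K\times\{|s|\le1\}$ for small $\tau$. So $(\tau P,c,v,1)$ is admissible.

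Combining (4), (7) and the compactness of $\mathcal N$, we obtain $\vartheta<1$, independent of $f$, with
$$\sup_{v\in\mathcal N}|a_j(c,v)|\le C\vartheta^j .\tag{8}$$

*Step 5: return to real directions.* Let $\mathcal H_j$ be the space of harmonic homogeneous polynomials of degree $j$. It contains $a_j(c,\cdot)$, and its dimension $d_j$ grows polynomially. We claim that
$$\sup_{S^{N-1}}|a|\le d_j\sup_{\mathcal N}|a|\qquad(a\in\mathcal H_j).\tag{9}$$

Give $S^{N-1}$ and $\mathcal N$ their $O(N)$-invariant probability measures. Both spaces are homogeneous, so on each the reproducing kernel of $\mathcal H_j$ is constant on the diagonal. This gives $\|a\|_\infty\le d_j^{1/2}\|a\|_2$ on each.

Since $\mathcal H_j$ is irreducible, the two $L^2$ norms are proportional. The polynomial $(z_1+iz_2)^j$ has supremum $1$ on both spaces. Its $L^2$ norm is therefore at most $1$ on the sphere and at least $d_j^{-1/2}$ on $\mathcal N$. Thus $\|a\|_{L^2(S^{N-1})}\le d_j^{1/2}\|a\|_{L^2(\mathcal N)}$ for all $a\in\mathcal H_j$, and (9) follows.

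By (8) and (9), the series $\sum_ja_j(c,x-c)$ converges locally uniformly on $B(c,1/\vartheta)$, which contains $0$. Its sum equals $f$ on $B(c,1)$. For a small ball $B$ centred at $0$, the set $\Omega_\varepsilon\cap B$ is connected, so the sum equals $f$ there too. $\square$

## 3. Proof of Theorem A

**Lemma 3.1.** *Let $V\subset\mathbb R^m$ be a subspace with an orthogonal complex structure $J$. Suppose $0\ne s_0\in\mathbb S$ satisfies $\gamma(a+iJa)s_0=0$ for all $a\in V$. Let $\pi:(\mathbb R^m)^k\to V^k$ be the orthogonal projection. If $G\subset V^k$ is pseudoconvex for $J$, then $\pi^{-1}(G)$ is a domain of monogenicity.*

**Proof.** Take an orthonormal basis $a_\nu,Ja_\nu$ of $V$, and use the holomorphic coordinates $z_{l\nu}=x_l\cdot(a_\nu+iJa_\nu)$. For holomorphic $F$,
$$D_l(F(z)s_0)=\sum_\nu\frac{\partial F}{\partial z_{l\nu}}\gamma(a_\nu+iJa_\nu)s_0=0 .$$
Choose $F$ totally unbounded on $G$. Given $U_1,U_2$ as in the definition, a component of $U_2\cap\pi^{-1}(G)$ meeting $U_1$ has a boundary point in $U_2$. The function $Fs_0$ is unbounded on this component in every neighbourhood of that point. By the identity theorem, it cannot agree on $U_1$ with an element of $\mathcal M(U_2)$. $\square$

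The operators $\gamma(a_\nu+iJa_\nu)$ anticommute and have square zero, so a vector $s_0$ exists in every nonzero Clifford module. It exists in a prescribed half-spinor space if $V\ne\mathbb R^m$, or if $J$ has the appropriate orientation. In particular, coordinate half-spaces and cubes are domains of monogenicity.

The components of a monogenic function are annihilated by
$$\Delta_{ll'}=\sum_\alpha\partial_{x_{l\alpha}}\partial_{x_{l'\alpha}}=-\tfrac12(D_lD_{l'}+D_{l'}D_l).$$
Let $\mathcal P$ be the span of the matrices of these operators, and let $e=(e_1,0,\dots,0)$.

If $\zeta\in\Sigma$ and $l\ge2$, then $\zeta_l$ is purely imaginary and $\zeta_l\cdot\zeta_l=0$, so $\zeta_l=0$. Hence
$$\zeta=(e_1+i\theta,0,\dots,0),\qquad|\theta|=1,\quad\theta\perp e_1 .$$
The matrix of $\Delta_{12}$ gives $w=\frac12(0,e_1+i\theta,0,\dots,0)\in W_\zeta$, and
$$x_w(a+ib)=(0,ae_1+b\theta,0,\dots,0).\tag{10}$$
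Both constructions use the fact that
$$\theta_2^2\le\tfrac12\quad\text{or}\quad\theta_3^2\le\tfrac12 .\tag{11}$$

### Part 1

The harmonic function $h(a,b)=3(a-3)-\exp(a-3)\cos b$ is negative near $a=2$ and positive near $a=4$. Consider the function equal to $0$ for $a\le2$, to $\max(0,h)$ for $2\le a\le4$, and to $h$ for $a\ge4$. It is subharmonic on $\mathbb R^2$. Convolving it with a radial mollifier gives a smooth subharmonic function $u$ with
$$u=0\ \text{ for }a\le1,\qquad u=h\ \text{ for }a\ge5 .$$
Put
$$g(x)=u(x_{21},x_{22})+u(-x_{21},x_{23}),\qquad\Omega=\{x_{11}+\varepsilon g(x)<0\}.$$

In the coordinates $z_l=x_{l1}+ix_{l2}$, the set $\Omega\cap\{x_{21}>-1\}$ is the preimage of the pseudoconvex set
$$\{\operatorname{Re}z_1+\varepsilon u(z_2)<0,\ \operatorname{Re}z_2>-1\}\subset\mathbb C^k .$$
By Lemma 3.1 it is a domain of monogenicity. The same holds for $\Omega\cap\{x_{21}<1\}$, using $z_l=x_{l1}+ix_{l3}$.

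We verify (1). By (11) and the reflection $a\mapsto-a$, we may assume $\theta_2^2\le1/2$. Put $c_0=\exp(-3)\cos\sqrt2>0$. For a suitable constant $C$,
$$g(x_w(a+ib))=u(a,\theta_2b)\le3a+C-c_0\exp(a)\qquad(a\ge-1,\ |b|\le2).$$
Take $\Gamma=(-1,\ell)\times(-2,2)$ and
$$\psi(a+ib)=3a+C-A\sinh\frac{\pi(a+1)}4\,\cos\frac{\pi b}4 .$$
Choose $A>0$ so large that $\psi(0)<0$. Since $\pi/4<1$, we can then choose $\ell>0$ with $A\sinh(\pi(\ell+1)/4)\le c_0\exp(\ell)$. This gives the inequality in (1) on the side $a=\ell$. On the other three sides $\psi=3a+C$, so it holds there as well.

By Theorem 2.1, for small $\varepsilon$ all monogenic functions on $\Omega$ extend across $0$. The same holds on $\Omega\cap(-R,R)^{mk}$, which is contractible for small $\varepsilon$.

### Part 2

Let $m\ge4$ be even. For $\alpha=2,3$, choose an orthogonal complex structure $J_\alpha$ with $J_\alpha e_1=e_\alpha$. Either orientation can be arranged, so Lemma 3.1 applies to both.

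Choose $\chi_0\in C_c^\infty((0,1))$ with $\chi_0(1/2)=1$, and put $\chi_\alpha(r)=\chi_0(\kappa\log r-\alpha)$ for small $\kappa>0$. These two functions have disjoint compact supports in $(1,\infty)$, and $|r\chi_\alpha'|+|r^2\chi_\alpha''|=O(\kappa)$. Define
$$g(x)=|x|^2+6\sum_{\alpha=2,3}\chi_\alpha(|x|)(x_{2\alpha}^2-x_{21}^2),\qquad\Omega=\{x_{11}+\varepsilon g<0\}.$$

The polynomial $x_{2\alpha}^2-x_{21}^2$ is $J_\alpha$-pluriharmonic. The terms of $\operatorname{Hess}g$ containing derivatives of $\chi_\alpha$ are uniformly $O(\kappa)$. Fix $\kappa$ small. Then near each point, $g$ is strictly plurisubharmonic for $J_2$ or for $J_3$. So $\Omega$ is locally a domain of monogenicity.

In the variable $y=\varepsilon x$, the domain is defined by $y_{11}+|y|^2$ plus a term of $C^1$ norm $O(\varepsilon)$ supported in $|y|=O(\varepsilon)$. Thus $\varepsilon\Omega$ is a smooth $C^1$-small perturbation of a ball.

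Given $\theta$, choose $\alpha$ with $\theta_\alpha^2\le1/2$, and $r$ with $\chi_\alpha(r)=1$. By (10), the mean of $g(x_w(t))$ over $|t|=r$ is
$$r^2\bigl(1+3(\theta_\alpha^2-1)\bigr)\le-r^2/2 .$$
So (1) holds with $\Gamma=\{|t|<r\}$ and $\psi$ the Poisson integral. For small $\varepsilon$, all monogenic functions on $\Omega$ extend across $0$.

For the last assertion we use Grauert's bumping argument. The domain $\Omega'=\{x_{11}+\varepsilon g<\varepsilon/4\}$ has the same geometric properties. Since $g=|x|^2$ on the unit ball, the set
$$Y=\{x_{11}=x_{12}=0,\ |x|<1/2\}$$
is closed in $\Omega'$ and disjoint from $\Omega$. Cover $\Omega'$ by $V_1=\Omega'\cap B(0,1)$ and $V_2=\Omega'\setminus Y$. Let $s_0$ be the spinor for $J_2$ in Lemma 3.1. The functions $(x_{11}+ix_{12})^{-j}s_0$, $j\ge1$, are monogenic on $V_1\cap V_2$.

Suppose a nontrivial linear combination of them equals $f_1-f_2$ with $f_\nu\in\mathcal M(V_\nu)$. Then $f_2|_\Omega$ is unbounded near $0$, contradicting the extension just proved. By the Mayer–Vietoris sequence, $\dim H^1(\Omega',\mathcal M)=\infty$. $\square$

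## 4. Proof of Theorem B

Let $\nu$ range over $1,\mathbf i,\mathbf j,\mathbf k$. A function $f:\Omega\to\mathbb H$ is regular if $D_lf=\sum_\nu\nu\,\partial f/\partial x_{l\nu}=0$ for all $l$. For $u\in\mathbb H^k$, one has
$$\sum_\nu\nu\,\partial_{u\nu}f=\sum_l\bar u_lD_lf .$$
So $f$ is regular exactly when its restriction to every line $q\mapsto p+uq$ is regular.

Regularity is preserved by translations, by $Sp(k)$, and by $f\mapsto af(xa)$ for unit quaternions $a$. These transformations act transitively on triples consisting of a point, a unit vector and an element of $\mathcal J$. Normalize so that $p=0$ and
$$\rho(x)=e\cdot x+Q(x)+o(|x|^2),$$
where $|e|=1$ and $Q$ is a quadratic form.

### Part 1

Regular functions are harmonic on every right quaternionic line. By polarization, their real components are annihilated by
$$\Delta_{u,u'}=\sum_\nu\partial_{u\nu}\partial_{u'\nu}\qquad(u,u'\in\mathbb H^k).$$
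Let $\mathcal P$ be the complex span of the matrices of these operators. It contains $I$.

Let $\zeta=e+i\eta\in\Sigma$. For $u\in H_0$, the operator $\Delta_{u,u}$ gives $\sum_\nu(\eta\cdot u\nu)^2=0$. So $\eta\in e\mathbb H$, and therefore $\eta=Je$ for some $J\in\mathcal J$. The matrix of $\Delta_{e,u}$ sends $\zeta$ to
$$w=\tfrac12(u+iJu)\in W_\zeta,\qquad x_w(a+ib)=au+bJu .$$

By the hypothesis and the compactness of $\mathcal J$, there is $\mu>0$ such that $g=Q+\mu|x|^2$ has the following property: for every $J$, some $u\in H_0$ satisfies $g(u)+g(Ju)<0$. Then (1) holds on the unit disc, with $\psi$ the Poisson integral.

For small $\varepsilon$,
$$\varepsilon\Omega_\varepsilon=\{|y|<\varepsilon R,\ e\cdot y+g(y)<0\}\subset\Omega .$$
Theorem 2.1 extends the restriction of every $f\in\mathcal R(\Omega)$ to a fixed ball $B$ centred at $0$. If $B$ is small, $\Omega\cap B$ is connected, so the extension agrees with $f$ on all of $\Omega\cap B$.

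### Part 2

Identify $\mathbb C$ with $\mathbb R+\mathbb R\mathbf i$. Write $x_l=z_{2l-1}+\mathbf jz_{2l}$ and $f=f_0+\mathbf jf_1$. Right multiplication by $\mathbf j$ sends $z\in\mathbb C^{2k}$ to
$$\tilde z=(-\bar z_2,\bar z_1,\dots,-\bar z_{2k},\bar z_{2k-1}).$$
The Cauchy–Fueter system becomes
$$\frac{\partial f_0}{\partial\tilde z_A}=\frac{\partial f_1}{\partial z_A},\qquad A=1,\dots,2k.\tag{12}$$
In particular, $(f_0,f_1)=(1,t)\,\Phi(z+t\tilde z)$ is regular for every constant $t\in\mathbb C$ and every holomorphic $\Phi$.

We may assume that $J$ is right multiplication by $\mathbf i$ and that $e\cdot x=\operatorname{Re}z_1$. Write $z'=(z_3,\dots,z_{2k})$. By hypothesis, the Hermitian part $Q^h$ of $Q$ satisfies
$$Q^h(0,z_2,z')\ge c|z'|^2-C|z_2|^2$$
for some $c,C>0$. Fix $0<\delta<1/C$. Near $0$, define
$$\lambda=\frac{z_2}{\delta-\bar z_1},\qquad y=\Psi(x)=(z_1+\lambda\tilde z_1,\ \lambda,\ z'+\lambda\tilde z').$$
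The map $\Psi$ is a local diffeomorphism, and
$$z_1=y_1+\delta|y_2|^2+O(|y|^3),\qquad z_2=\delta y_2+O(|y|^2),\qquad z'=y'+O(|y|^2).$$
Therefore
$$\rho\circ\Psi^{-1}=\operatorname{Re}y_1+\delta|y_2|^2+Q(y_1,\delta y_2,y')+o(|y|^2).$$
On $\{y_1=0\}$ its Levi form is at least $(\delta-C\delta^2)|y_2|^2+c|y'|^2$. So if $U$ is the preimage of a small ball, $G=\Psi(\Omega\cap U)$ is pseudoconvex.

For $F$ holomorphic on $G$, consider
$$(f_0,f_1)=\frac{(1,\lambda)F(\Psi(x))}{\bar z_1-\delta}=\frac1{2\pi i}\oint\frac{(1,t)\,F(z_1+t\tilde z_1,\,t,\,z'+t\tilde z')}{z_2+t\tilde z_2-\delta t}\,dt .$$
The contour is a small circle around $\lambda(x)$, and it can be kept fixed as $x$ varies locally. For each $t$ the integrand satisfies (12), so $f$ is regular on $\Omega\cap U$. Take $F$ totally unbounded and conclude as in Lemma 3.1. $\square$

## 5. Proof of Theorem C

Put $n=2k+1$. Regard $\mathbb H^{k+1}$ as a complex vector space by right multiplication, and let
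$$\mathcal Z=\{[X:Y]\in\mathbb{CP}^n:\ X\in\mathbb H^k,\ Y\in\mathbb H\setminus0\},\qquad\tau[X:Y]=XY^{-1}.$$
The map $\tau$ is proper. Write $\mathcal Z_\Omega=\tau^{-1}(\Omega)$. In the coordinates of Section 4,
$$(x,[\lambda_0:\lambda_1])\mapsto[\lambda_0z+\lambda_1\tilde z:\lambda_0:\lambda_1]$$
is a diffeomorphism $\mathbb H^k\times\mathbb{CP}^1\to\mathcal Z$. We also label the point $[xY:Y]$ by $(x,J)$, where $J$ is right multiplication by $Y\mathbf iY^{-1}$. The symmetries of Section 4 lift to projective transformations of $\mathcal Z$.

### 5.1. Two lemmas

The first lemma is the Penrose transform; compare [Ba, Sa2]. We include a proof valid for arbitrary open sets.

**Lemma 5.1.** *For $k\ge1$ and every open $\Omega\subset\mathbb H^k$,*
$$H^q(\Omega,\mathcal R)\cong H^{q+1}(\mathcal Z_\Omega,\mathcal O(-3))\qquad(q\ge0).$$
*For $q=0$ the isomorphism commutes with restriction to the line $\mathbb H\times0$.*

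**Proof.** In homogeneous coordinates, the $(0,1)$ vectors are spanned by the commuting fields $\partial/\partial\bar\lambda_a$ and
$$V_A=\lambda_0\,\partial/\partial\tilde z_A-\lambda_1\,\partial/\partial z_A .$$
So the Dolbeault complex of $\mathcal O(-3)$ is the total complex of a double complex. One differential is $\bar\partial$ along $\mathbb{CP}^1$, and the other is the Koszul differential of the $V_A$. Taking cohomology along $\mathbb{CP}^1$ first gives
$$E_1^{p,q}=\Lambda^p\mathbb C^{2k}\otimes C^\infty\bigl(\Omega,H^q(\mathbb{CP}^1,\mathcal O(p-3))\bigr).$$
Since $E_1^{p,0}=0$ for $p\le2$, we get $H^0=0$ and $H^1=\ker(E_1^{0,1}\to E_1^{1,1})$.

Serre duality identifies a class $[\varphi]\in E_1^{0,1}$ with the pair
$$f_a(x)=\int_{\mathbb{CP}^1}\lambda_a\,\varphi\wedge(\lambda_0d\lambda_1-\lambda_1d\lambda_0),\qquad a=0,1 .$$
The differential becomes $(\partial f_0/\partial\tilde z_A-\partial f_1/\partial z_A)_A$. By (12), its kernel is $\mathcal R(\Omega)$. The integral commutes with restriction to $\mathbb H\times0$.

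Let $B$ be a ball and $\phi$ a smooth exhaustion of $B$ with positive definite Hessian. Then $\phi\circ\tau$ is strictly plurisubharmonic on each complex hypersurface $B\times\{[\lambda]\}$. By (F2), $H^q(\mathcal Z_B,\mathcal O(-3))=0$ for $q\ge2$.

Thus $R^q\tau_*\mathcal O(-3)$ is $\mathcal R$ for $q=1$ and zero otherwise. The Leray spectral sequence finishes the proof. $\square$

**Lemma 5.2.** *At $(p,J)$, the Levi form of $\partial\mathcal Z_\Omega$ is equivalent to the direct sum of $L_{p,J}$ and a Hermitian form of signature $(1,1)$.*

**Proof.** Normalize as in Part 2 of Section 4, and use the holomorphic coordinates $\lambda=\lambda_1/\lambda_0$ and $\omega=z+\lambda\tilde z$. Then $z=(\omega-\lambda\tilde\omega)/(1+|\lambda|^2)$. Up to terms of order higher than two,
$$\rho\circ\tau=\operatorname{Re}\omega_1+\operatorname{Re}(\lambda\bar\omega_2)+Q(\omega).$$
On the complex tangent space $\{\omega_1=0\}$, the Levi form is $\operatorname{Re}(\lambda\bar\omega_2)+Q^h(0,\omega_2,\omega')$. Adding to $\lambda$ a complex linear function of $(\omega_2,\omega')$ absorbs all terms of $Q^h$ involving $\omega_2$. This leaves $\operatorname{Re}(\lambda\bar\omega_2)+Q^h(0,0,\omega')$, and the second summand is $\frac14L_{p,J}$. $\square$

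Let $\xi_0,\dots,\xi_n$ be homogeneous coordinates on $\mathbb{CP}^n$. Multiplication by $\xi_a$ and the derivatives $\partial_a=\partial/\partial\xi_a$ are $\mathbb C$-linear sheaf maps between the sheaves $\mathcal O(j)$. They therefore act on cohomology. On $\mathcal O(j)$, Euler's identity gives
$$\sum_a\xi_a\partial_a=j,\qquad\sum_a\partial_a\xi_a=j+n+1.\tag{13}$$

### 5.2. Proof that (b) implies (a)

Suppose $\Omega\subset B(0,R)$. Let $\delta(x)$ be the distance to $\partial\Omega$, and put
$$\phi=-\log\delta+\kappa|x|^2,\qquad\kappa=1/(4R^2).$$
We first show that the level sets of $\phi$ near $\partial\Omega$ satisfy (b) *strictly*.

Write $x=p-\delta e$, where $p$ is the nearest boundary point and $e$ is the outer unit normal. Let $A$ be the Hessian at $p$ of the signed distance function, taken negative in $\Omega$. Its Hessian at $x$ is $A(I-\delta A)^{-1}$. Hence, uniformly in $p$,
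$$\delta\nabla\phi=e+2\kappa\delta x,\qquad\delta\operatorname{Hess}\phi\ge A+\delta A^2+2\kappa\delta I-O(\delta^2).$$

Let $u$ be a unit vector in the quaternionic tangent space of the level set at $x$. Write $u=u_0+u_1$ with $u_0\in H_p$ and $u_1\in e\mathbb H$. For every unit quaternion $a$ we have $ua\perp\nabla\phi$, so $|e\cdot ua|\le2\kappa\delta R$. Thus $|u_1|\le2\kappa\delta R$. Using
$$A(u,u)=A(u_0,u_0)+2A(u,u_1)-A(u_1,u_1),$$
we obtain
$$\begin{aligned}\delta\operatorname{Hess}\phi(u,u)&\ge A(u_0,u_0)+\delta\bigl(|Au|^2-4\kappa R|Au|+2\kappa\bigr)-O(\delta^2)\\&\ge A(u_0,u_0)+\kappa\delta-O(\delta^2).\end{aligned}$$
Add the same inequality for $Ju$, whose component in $H_p$ is $Ju_0$. By (b), the sum is at least $2\kappa\delta-O(\delta^2)$, which is positive for small $\delta$.

Modify $\phi$ on a compact set to make it smooth on $\Omega$. By Lemma 5.2, the high level sets of the exhaustion $\phi\circ\tau$ have $2k-1$ positive Levi eigenvalues. Compose with an increasing convex function $\chi$ for which $\chi''/\chi'$ grows sufficiently fast. This adds a positive eigenvalue in the complex normal direction, giving $2k=n-1$ outside a compact set.

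Fix $q\ge2$. By (F2), the numbers $h_j=\dim H^q(\mathcal Z_\Omega,\mathcal O(j))$ are finite for all $j$. We pass from finiteness to vanishing by a trace argument in the spirit of Laufer [La].

The trace of $\xi_a\partial_a$ on $H^q(\mathcal Z_\Omega,\mathcal O(j+1))$ equals the trace of $\partial_a\xi_a$ on $H^q(\mathcal Z_\Omega,\mathcal O(j))$. Summing over $a$ and using (13) gives
$$(j+1)h_{j+1}=(j+n+1)h_j .$$
Taking $j=-1,-2,-3$ in turn gives $h_{-1}=h_{-2}=h_{-3}=0$. Lemma 5.1 yields (a).

### 5.3. Proof that (a) implies (b)

By Lemma 5.1, $H^q(\mathcal Z_\Omega,\mathcal O(-3))=0$ for $q\ge2$.

By (13), as a sheaf of vector spaces, $\mathcal O(j)$ is a direct summand of $\mathcal O(j-1)^{\oplus(n+1)}$ if $j\ne0$, and of $\mathcal O(j+1)^{\oplus(n+1)}$ if $j\ne-n-1$. So the vanishing holds for all $-n\le j\le-1$.

For a hyperplane $\Lambda'$ in a projective subspace $\Lambda$, there is an exact sequence
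$$0\to\mathcal O_\Lambda(j-1)\to\mathcal O_\Lambda(j)\to\mathcal O_{\Lambda'}(j)\to0.\tag{14}$$
Induction on the codimension gives, for every projective subspace $\Lambda$,
$$H^q(\mathcal Z_\Omega\cap\Lambda,\mathcal O(j))=0\qquad(q\ge2,\ -\dim\Lambda\le j\le-1).\tag{15}$$

Suppose (b) fails. By Lemma 5.2, the Levi form has two negative eigenvalues at some $o\in\partial\mathcal Z_\Omega$. Choose $\Lambda\cong\mathbb{CP}^3$ through $o$ whose tangent space is spanned by a negative two-plane and a vector transverse to the complex tangent space. Then $G=\mathcal Z_\Omega\cap\Lambda$ is strictly pseudoconcave at $o$.

We contradict (15) by a standard test-class argument; compare [EV]. Take a small coordinate ball $B\subset\Lambda$ centred at $o$, with coordinates $w$, and trivialize $\mathcal O(-1)$ on it. A Levi polynomial gives a holomorphic function $h$ on $B$ with
$$h(o)=0,\qquad\operatorname{Re}h\le-c|w|^2\ \text{ on }B\setminus G,\qquad c>0 .$$
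Let $\delta_o$ be the Dirac mass, regarded as an $\mathcal O(-1)$-valued $(0,3)$ current. Since $H^3(\mathbb{CP}^3,\mathcal O(-1))=0$, Hodge theory gives a current $\Theta$ on $\Lambda$, smooth away from $o$, with $\bar\partial\Theta=\delta_o$. By (15), $\Theta=\bar\partial\beta$ on $G$ for some smooth form $\beta$.

Take $\chi\in C_c^\infty(B)$ equal to $1$ near $o$. Choose $\chi_1\in C^\infty(B)$ equal to $1$ near $B\setminus G$, such that $\operatorname{Re}h<0$ on the compact set $\operatorname{supp}\chi_1\cap\operatorname{supp}d\chi$. On $B$, the current
$$\Theta'=\Theta-\bar\partial\bigl((1-\chi_1)\beta\bigr)$$
is supported in $\operatorname{supp}\chi_1$, is smooth away from $o$, and satisfies $\bar\partial\Theta'=\delta_o$. Testing against $\chi\exp(th)\,dw_1\wedge dw_2\wedge dw_3$ gives
$$1=\pm\int\exp(th)\,\Theta'\wedge\bar\partial\chi\wedge dw_1\wedge dw_2\wedge dw_3 .$$
The right side tends to $0$ as $t\to+\infty$. This contradiction proves (b).

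### 5.4. Extension from lines

Assume (a). By symmetry, take the line to be $\mathbb H\times0$. Its preimage under $\tau$ is $\mathcal Z\cap\Lambda_3$, for a projective subspace $\Lambda_3$ of dimension $3$. Choose a flag $\Lambda_3\subset\Lambda_4\subset\dots\subset\Lambda_n$ with $\dim\Lambda_d=d$.

By (15), $H^2(\mathcal Z_\Omega\cap\Lambda_d,\mathcal O(-4))=0$ for $d\ge4$. So by (14), each successive restriction map on $H^1(\,\cdot\,,\mathcal O(-3))$ is onto. Lemma 5.1 gives the extension statement.

Finally, suppose there were a pair $U_1,U_2$ as in the definition of a domain of monogenicity. Let $W$ be a component of $U_2\cap\Omega$ meeting $U_1$. It has a boundary point in $U_2\cap\partial\Omega$. Choose $x\in W$ close to that point, and let $p\in\partial\Omega$ be nearest to $x$. Then $p\in U_2$ and $[x,p)\subset W$.

On the line $q\mapsto p+(x-p)q$, the Cauchy kernel $\bar q/|q|^4$ is regular away from $p$. Its extension to $\Omega$ is unbounded on $[x,p)$. It therefore cannot agree on $W$ with a function regular on $U_2$, a contradiction. $\square$

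## 6. Comparison with the Hermitian symplectic system

For the system of [EM], at a fixed spinor degree, the Levi problem reduces to the classical one. In the Fock model, spinors of degree $r$ are homogeneous polynomials of degree $r$ in $w\in\mathbb C^n$. The equations are
$$\sum_jw_j\,\partial_{\bar z_j}f=0,\qquad\sum_j\partial_{w_j}\partial_{z_j}f=0 .$$

**Proposition 6.1.** *For $n\ge2$ and fixed $r\ge0$, the domains of existence of this system are exactly the pseudoconvex domains in $\mathbb C^n$.*

**Proof.** For a solution $f$, the polynomial $(u\cdot\partial_{\bar z})^{r+1}f$ has bidegree $(r+1,r)$ in $(u,w)$ and is annihilated by $w\cdot\partial_u$. By the representation theory of $\mathfrak{sl}_2$, this operator is injective in that bidegree. So $f$ is a polynomial in $\bar z$ with holomorphic coefficients, and it continues wherever all holomorphic functions do.

Conversely, $(w_1\partial_{z_2}-w_2\partial_{z_1})^rF$ is a solution for every holomorphic $F$. On a pseudoconvex domain, (F1) lets us choose $F$ so that $\partial_{z_2}^rF$, the coefficient of $w_1^r$, is totally unbounded. $\square$
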